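\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\X}{X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short route to the variety of characters in arbitrary characteristic}
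\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garden and Tillmann base Culler-Shalen theory over an algebraically closed field $\F$ on the following theorem: two representations into $\SL_2(\F)$ have intersecting orbit closures if and only if their traces agree on the ordered products of at most three generators. We prove this in about a page from the Cayley-Hamilton theorem. The proof is the same in every characteristic and uses neither invariant theory nor a criterion for irreducibility. We also show directly that these traces map the variety of characters homeomorphically onto an algebraic set.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The method of Culler and Shalen \cite{CS} for finding essential surfaces in a 3--manifold begins by making the characters of its fundamental group into an algebraic set. Garden and Tillmann \cite{GT} extend the method from $\C$ to any algebraically closed field $\F$. The main theorem behind their construction \cite[Theorem 15 and Corollary 16]{GT} says that the traces of the ordered single, double and triple products of generators decide whether the orbit closures of two representations meet. The delicate case is characteristic 2, where these traces need not generate the ring of trace functions.

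This paper gives a simpler proof of that theorem. We know of three earlier routes to it. Garden and Tillmann first characterise reducibility by traces of commutators. They then reconstruct a representation separately when two generators form an irreducible pair, when it is irreducible but has no such pair, and when it is reducible. Kaygorodov, Lopatin and Popov \cite[Theorem 1.1]{KLP} show that the same traces, together with determinants, are separating invariants for tuples of $2\times2$ matrices. They start from known generators of the invariant ring and treat four matrices in five computational lemmas. Domokos \cite[Theorem 6.1 and Corollary 6.3]{Dom} obtains separating invariants from generators of the ring of semi-invariants and the polarisation theorem of \cite{DKW}. The last two routes also need geometric invariant theory to pass from invariants to orbit closures.

The sections are organised as follows:

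Section~\ref{sec:characters} \textbf{(The variety of characters)} This section contains the whole proof of the theorem (Theorem~\ref{thm:main}). If some generator has two distinct eigenvalues, then the projection onto an eigenline is a polynomial of degree \emph{one} in that generator. Traces of degree at most three therefore give all diagonal entries, and all products of an upper right with a lower left entry. These numbers settle the question for reducible and irreducible representations at once. If there is no such generator, then subtracting scalars leaves nilpotent matrices. Either these have a common kernel vector, or two of them allow every matrix entry to be read off as a trace.

\begin{remark}
The individual devices are familiar. Recovering diagonal entries and products of off-diagonal entries from traces is the idea behind the pseudo-representations of Wiles \cite{Wiles}. A generator is put in Jordan form in \cite{KLP} and in work of Florentino \cite{Flo}. Degenerating a triangular tuple to its diagonal, and finding entries by taking traces against a fixed pair, both occur in \cite[\S2.3]{GT}. The contribution here is the degree count and the choice of cases, which remove the commutator criteria, the elimination of unknowns and the invariant theory.
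\end{remark}

Section~\ref{sec:structure} \textbf{(The algebraic structure of the variety of characters)} The identification in \cite[Theorem 15]{GT} is a bijection, and \cite[\S2.1]{GT} also describes its topology and coordinate ring. So that none of this is lost, we prove that the bijection is a homeomorphism onto an algebraic set, and an isomorphism of algebraic sets if the characteristic is not 2 (Corollary~\ref{cor:structure}). The last restriction is necessary (Example~\ref{ex:char2}).

Section~\ref{sec:APoly} \textbf{($A$--polynomials across characteristics)} As an independent supplement, we give a brief proof of the comparison of boundary slopes of a knot manifold in \cite[Theorem 42]{GT}. We do not treat several boundary components.

Throughout, $\F$ is an algebraically closed field of characteristic $p\ge0$, and $E$ is the identity matrix of size two. Topological terms refer to the Zariski topology.

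\section{The variety of characters}
\label{sec:characters}

We fix notation, prove one lemma on words and one on conjugation by diagonal matrices, and deduce the theorem.

\subsection{Definitions}

Let $\Gamma$ be a group with generators $\gamma_1,\ldots,\gamma_n$. We identify a representation $\rho\colon\Gamma\to\SL_2(\F)$ with the tuple $A=(A_1,\ldots,A_n)$, where
\[
A_i=\rho(\gamma_i)=\begin{pmatrix} w_i & x_i\\ y_i & z_i\end{pmatrix}.
\]
The entries of a second tuple $A'$ carry primes. The \textbf{representation variety} $\R(\Gamma,\F)=\Hom(\Gamma,\SL_2(\F))$ is then a closed subset of $\SL_2(\F)^n$, invariant under simultaneous conjugation. The groups $\SL_2(\F)$ and $\GL_2(\F)$ have the same orbits, since every element of $\F$ is a square. Following \cite{GT}, two representations are \textbf{closure-equivalent} if their orbit closures have a point in common. Theorem~\ref{thm:main} shows that this is an equivalence relation. The quotient space is the \textbf{variety of characters} $\X(\Gamma,\F)$.

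An \textbf{ordered product} of length $m$ is a matrix $A_{i_1}\cdots A_{i_m}$ with $i_1<\cdots<i_m$, the empty product being $E$. Its trace is written $t_{i_1\ldots i_m}$. The \textbf{long} and \textbf{short trace coordinates}
\[
\Tr_n\colon\SL_2(\F)^n\to\F^{2^n-1},\qquad
\tr_n\colon\SL_2(\F)^n\to\F^{d},\qquad d=n+\tbinom n2+\tbinom n3,
\]
list these traces for $1\le m\le n$ and for $1\le m\le3$ respectively. The \textbf{character} of $\rho$ is the function $\gamma\mapsto\tr\rho(\gamma)$ on $\Gamma$.

\subsection{A classical result on words}

The following form of the classical trace reduction (see \cite{Vogt}) holds over any field $\K$.

\begin{lemma}[Vogt, Fricke]
\label{lem:words}
A word of length $m$ in $A_1,\ldots,A_n\in\SL_2(\K)$ and their inverses is a linear combination of ordered products of length at most $m$. The coefficients are integer polynomials in the $t_i$ and $t_{ij}$, and these polynomials depend only on the word.
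\end{lemma}

\begin{proof}
For $i<j$ we have $\det(A_i+A_j)=2+t_it_j-t_{ij}$. The Cayley-Hamilton theorem for $A_i$, $A_j$ and $A_i+A_j$ therefore gives
\begin{equation}
\label{eq:CH}
\begin{gathered}
A_i^{-1}=t_iE-A_i,\qquad A_i^2=t_iA_i-E,\\
A_jA_i=-A_iA_j+t_iA_j+t_jA_i+(t_{ij}-t_it_j)E.
\end{gathered}
\end{equation}
The first identity removes inverses. The third sorts the letters, up to sign and shorter words. The second shortens a sorted word with a repeated letter. Now use induction on $m$.
\end{proof}

\subsection{Orbit closures and traces}

\begin{lemma}[Diagonal conjugation]
\label{lem:diagonal}
Suppose that $A,A'\in\SL_2(\F)^n$ satisfy
\[
w_i=w_i',\qquad z_i=z_i',\qquad x_iy_j=x_i'y_j'\qquad\text{for all } i,j.
\]
Then $A$ and $A'$ are closure-equivalent.
\end{lemma}

\begin{proof}
Conjugation by $\operatorname{diag}(s,1)$ fixes the diagonal entries and replaces the vectors $x,y\in\F^n$ by $sx,s^{-1}y$.

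If some $x_ky_l\neq0$, put $s=x_k'/x_k=y_l/y_l'$. Then $x_iy_l=x_i'y_l'$ gives $x'=sx$, and $x_ky_j=x_k'y_j'$ gives $y'=s^{-1}y$. So $A$ and $A'$ are conjugate.

Otherwise $y=0$ or $x=0$. Letting $s$ or $s^{-1}$ tend to $0$ shows that the orbit closure of $A$ contains the tuple of matrices $\operatorname{diag}(w_i,z_i)$; here we use that $\F\setminus\{0\}$ is dense in $\F$. All $x_i'y_j'$ vanish as well, so the orbit closure of $A'$ contains the same tuple.
\end{proof}

\begin{theorem}[Garden-Tillmann]
\label{thm:main}
For $A,A'\in\R(\Gamma,\F)$, the following are equivalent:
\begin{enumerate}
\item $A$ and $A'$ have the same character;
\item $\Tr_n(A)=\Tr_n(A')$;
\item $\tr_n(A)=\tr_n(A')$;
\item $A$ and $A'$ are closure-equivalent.
\end{enumerate}
Thus the closure-equivalence classes are the fibres of $\tr_n$, which identifies $\X(\Gamma,\F)$ with $\tr_n(\R(\Gamma,\F))$.
\end{theorem}

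\begin{proof}
The trace of a word is a polynomial function that is constant on each orbit, and hence on its closure. So (4) implies (1). Clearly (1) implies (2), and (2) implies (3).

Assume (3). By Lemma~\ref{lem:words} and linearity,
\begin{equation}
\label{eq:cubic}
\tr f(A_1,\ldots,A_n)=\tr f(A_1',\ldots,A_n')
\end{equation}
for every non-commutative polynomial $f$ over $\F$ of degree at most three. Also, $A_i$ and $A_i'$ have the same eigenvalues. In proving (4), we may conjugate $A$ and $A'$ independently.

\smallskip
\emph{Case 1: some $A_k$ has eigenvalues $\lambda\neq\mu$.}
Conjugate so that $A_k=A_k'=\operatorname{diag}(\lambda,\mu)$. Then
\[
P=\frac{A_k-\mu E}{\lambda-\mu}=\frac{A_k'-\mu E}{\lambda-\mu}=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\]
and for all $i,j$,
\[
\tr(PA_i)=w_i,\qquad \tr((E-P)A_i)=z_i,\qquad \tr(PA_iA_j)=w_iw_j+x_iy_j.
\]
By \eqref{eq:cubic}, these numbers are the same for $A'$. Hence Lemma~\ref{lem:diagonal} applies.

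\smallskip
\emph{Case 2: each $A_i$ has a single eigenvalue $\lambda_i$.}
The matrices $N_i=A_i-\lambda_iE$ and $N_i'=A_i'-\lambda_iE$ are nilpotent, and $\tr(N_kN_l)=\tr(N_k'N_l')$ by \eqref{eq:cubic}. The kernel of a non-zero $N_i$ is a line and equals its image. If non-zero $N_k$ and $N_l$ have the same kernel, then $N_kN_l=0$. If their kernels differ and $v$ spans $\ker N_l$, then in the basis $(N_kv,v)$ we have
\begin{equation}
\label{eq:pair}
N_k=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
N_l=\begin{pmatrix}0&0\\u&0\end{pmatrix},\qquad u=\tr(N_kN_l)\neq0.
\end{equation}
The same observations hold for the $N_i'$.

If every $\tr(N_kN_l)$ is zero, then all non-zero $N_i$ have the same kernel, and so do all non-zero $N_i'$. We can thus make both tuples upper triangular. All diagonal entries of $A_i$ and $A_i'$ then equal $\lambda_i$, and Lemma~\ref{lem:diagonal} applies.

If some $u=\tr(N_kN_l)$ is non-zero, put both $(N_k,N_l)$ and $(N_k',N_l')$ in the form \eqref{eq:pair}. Then
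\[
\tr(N_kN_lA_i)=uw_i,\quad \tr(N_lA_i)=ux_i,\quad \tr(N_kA_i)=y_i,\quad \tr(N_lN_kA_i)=uz_i,
\]
and likewise for $A'$. So \eqref{eq:cubic} gives $A=A'$.
\end{proof}

\begin{remark}
Each branch of the proof ends with conjugate tuples or with two triangular tuples. So an irreducible representation is determined up to conjugacy by its short trace coordinates, which is \cite[Proposition 10]{GT}.

The proof of (4) from (3) also works for arbitrary $2\times2$ matrices with $\det A_i=\det A_i'$: use only words without inverses, and replace the second identity in \eqref{eq:CH} by $A_i^2=t_iA_i-\det(A_i)E$. Since invariants are constant on orbit closures, this recovers over $\F$ the separating property in \cite[Theorem 1.1]{KLP}.
\end{remark}

\section{The algebraic structure of the variety of characters}
\label{sec:structure}

We now determine how much structure the identification in Theorem~\ref{thm:main} preserves. The \textbf{trace ring} is the $\F$--algebra of functions on $\R(\Gamma,\F)$ generated by the functions $\rho\mapsto\tr\rho(\gamma)$, $\gamma\in\Gamma$.

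\subsection{Closed images}

That the characters form an algebraic set is due to Culler and Shalen \cite[\S1.4]{CS}; see Luo \cite[\S1.3]{Luo} for arbitrary characteristic. As in \cite{CS} we use a valuation, and Lemma~\ref{lem:words} supplies an invariant lattice in the sense of Serre \cite{Serre}. We need Chevalley's extension theorem \cite[Theorem 5.21]{AM}: a homomorphism from a subring of a field $\K$ to an algebraically closed field extends to a valuation ring of $\K$.

\begin{proposition}[Closed invariant sets have closed images]
\label{prop:closed}
Let $T$ be $\tr_n$ or $\Tr_n$. If $Z\subseteq\SL_2(\F)^n$ is closed and invariant under conjugation, then $T(Z)$ is closed.
\end{proposition}

\begin{proof}
Let $\xi\in\overline{T(Z)}$, and choose an irreducible component $Y$ of $Z$ with $\xi\in\overline{T(Y)}$. Let $\K=\F(Y)$, and let $A\in\SL_2(\K)^n$ be the tautological tuple, whose entries are the coordinate functions on $Y$. The coordinates of $T(A)$ generate the coordinate ring of $\overline{T(Y)}$ inside $\K$. Extend evaluation at $\xi$ from this ring to a homomorphism $\pi\colon\cO\to\F$, where $\cO$ is a valuation ring of $\K$. Then $\pi$ fixes $\F$, and $\cO$ contains all $t_i$ and $t_{ij}$.

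Let $L\subseteq\K^2$ be the sum of the modules $B\cO^2$, where $B$ runs over the $2^n$ ordered products. By Lemma~\ref{lem:words}, each $A_i$ preserves $L$. The $\cO$--module $L$ is finitely generated and spans $\K^2$. A minimal generating set is linearly independent over $\K$, since dividing a relation by a coefficient of least valuation would make one generator redundant. Hence $L=Q\cO^2$ for some $Q\in\GL_2(\K)$, and $Q^{-1}AQ\in\SL_2(\cO)^n$.

If a polynomial $f$ over $\F$ vanishes on $Z$, then the rational function $f(Q^{-1}AQ)$ on $Y$ vanishes wherever $Q$ is defined and invertible. So it is zero in $\K$. Therefore $\pi(Q^{-1}AQ)$ lies in $Z$, and its image under $T$ is $\pi(T(A))=\xi$.
\end{proof}

\begin{corollary}
\label{cor:structure}
Both $\Tr_n$ and $\tr_n$ induce homeomorphisms from $\X(\Gamma,\F)$, with its quotient topology, onto affine algebraic sets. The coordinate ring of the first set is the trace ring. If $p\neq2$, the same is true of the second, and the projection between them is an isomorphism.
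\end{corollary}

\begin{proof}
The induced maps are continuous, injective by Theorem~\ref{thm:main}, and closed by Proposition~\ref{prop:closed}. The long trace coordinates generate the trace ring by Lemma~\ref{lem:words}.

For $p\ne2$ we recall the classical reduction to length three. Traceless $2\times2$ matrices $U,V,W$ satisfy $UV+VU=\tr(UV)E$. They also satisfy $UVW-WVU=\tr(UVW)E$, because the adjugate of $UVW$ is $-WVU$. Reordering $WVU$ by the first identity gives
\[
2\,UVW=\tr(UVW)E+\tr(VW)U-\tr(UW)V+\tr(UV)W.
\]
Apply this repeatedly to products of the matrices $A_i-\frac12t_iE$. The trace of any product becomes a polynomial in traces of products of length at most three, and hence, by Lemma~\ref{lem:words}, in the short trace coordinates.
\end{proof}

\subsection{Characteristic 2}

The last assertion of Corollary~\ref{cor:structure} fails for $p=2$, already for the free group of rank four. This phenomenon is known \cite{DKZ,GT}, and it can be checked quickly on the tuples of Case 2.

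\begin{example}
\label{ex:char2}
Let $p=2$. For $1\le i\le4$, take variables $r_i,s_i$ and put
\[
N_i=\begin{pmatrix}r_i\\ s_i\end{pmatrix}\begin{pmatrix}s_i&r_i\end{pmatrix},\qquad A_i=E+N_i,\qquad [ij]=s_ir_j+r_is_j.
\]
Then $\det A_i=1$, $\tr N_i=0$ and $\tr(N_iN_j)=[ij]^2$. Let $S$ be the $\F$--algebra generated by the traces of the ordered products of two or three of the $N_i$. It contains the short trace coordinates of $A$, and also $t_{1234}-\tr(N_1N_2N_3N_4)$.

Grade $S$ by the degrees in the four pairs $(r_i,s_i)$. The part of degree $(2,2,2,2)$ is spanned by $[12]^2[34]^2$, $[13]^2[24]^2$ and $[14]^2[23]^2$, so it consists of squares of polynomials. But $\tr(N_1N_2N_3N_4)=[12][23][34][41]$ has this degree and is a product of four pairwise non-proportional irreducible polynomials. Hence $t_{1234}$ is not a polynomial in the short trace coordinates.
\end{example}

\section{$A$--polynomials across characteristics}
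\label{sec:APoly}

Let $M$ be a compact, orientable, irreducible 3--manifold whose boundary is a torus, with peripheral basis $\mathcal M,\mathcal L$. Consider the representations $\rho\in\R(\pi_1(M),\F)$ for which $\rho(\mathcal M)$ and $\rho(\mathcal L)$ are upper triangular. Let $S_\F\subseteq(\F^\times)^2$ be the set of pairs of their upper left entries. The \textbf{$A$--polynomial} $A_\F$ is a square-free Laurent polynomial defining the union of the 1--dimensional components of $\overline{S_\F}$. A slope is \textbf{strongly detected by $A_\F$} if it is the slope of a side of the Newton polygon of $A_\F$.

The set $S_\C$ has dimension at most one, and $A_\C$ can be chosen with integer coefficients \cite{CCGLS,Til}. In place of the Gr\"obner bases of \cite{GT}, we use the Lefschetz principle \cite[Corollary 2.2.10]{Marker}: a first-order sentence in the language of rings that holds in $\C$ holds in all algebraically closed fields of sufficiently large characteristic. Transfer of this kind is standard for character varieties; compare \cite[\S9]{PP}. See \cite[\S3]{CWY} for a sharper comparison of the polynomials themselves.

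\begin{proposition}[Garden-Tillmann]
For all but finitely many primes $p$, if $\F$ has characteristic $p$, then $A_\F$ and $A_\C$ strongly detect the same slopes.
\end{proposition}

\begin{proof}
As the image of an algebraic set, $S_\C$ is constructible. So, for some $k$, its symmetric difference with the zero set of $A_\C$ in $(\C^\times)^2$ has at most $k$ points. Since $\pi_1(M)$ is finitely presented, this statement is a first-order sentence. It therefore holds in $\F$ for large $p$, with $A_\C$ replaced by its reduction $B$ modulo $p$. For large $p$, the Newton polygons of $B$ and $A_\C$ also agree.

Every component of the zero set of $B$ has dimension one, so this zero set is the union of the 1--dimensional components of $\overline{S_\F}$. Hence $A_\F$ and $B$ have the same irreducible factors. The Newton polygon of a product is the Minkowski sum of those of its factors, so its set of slopes does not depend on their multiplicities.
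\end{proof}

\end{document}
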